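\documentclass{amsproc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tn}[1]{\textnormal{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\iso}{\cong}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Enrich}[1]{#1{\textnormal{-Cat}}}
\newcommand{\Ksu}[1]{\ca K^{\tn{(su)}}_{\leq #1}}
\DeclareMathOperator*{\opE}{E}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Multitensor lifting by induction on arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give short proofs of two theorems of Batanin, Cisinski and Weber. For the first, the lifting theorem for multitensors, we build the lifted tensor product by induction on arity, taking one finite colimit in each arity, and deduce the operad axioms from a universal property. No monads on categories of enriched graphs are needed, and the argument works under weaker hypotheses. For the second, which obtains weak $n$-categories with strict units by iterated enrichment, we replace the main calculation with trees by the observation that a multitensor with terminal nullary part has projections.
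\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article revisits the two principal results of Batanin, Cisinski and Weber \cite{BCW}, which build on the study of higher operads and lax monoidal structures in \cite{BW} and \cite{Weber}. Their motivating example is the notion of Gray category. Such a thing can be seen as enriched in $2$-globular sets, for a lax monoidal structure whose unary tensor product is the free $2$-category monad. It can also be seen as enriched in $2$-categories, for the Gray tensor product. The second description absorbs the unary tensor product into the base of enrichment.

In general a lax monoidal structure $E$ on a category $V$ is called a \emph{multitensor}. Its unary part $E_1$ is a monad, and when this monad is the identity $E$ is called a \emph{functor operad}. The example suggests
\begin{question}\label{q:lift}
Is enrichment in a multitensor $E$ the same thing as enrichment in some functor operad $E'$ on the category $V^{E_1}$ of $E_1$-algebras?
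\end{question}
\noindent The lifting theorem, \cite{BCW} theorem(3.3), says that it is when $V$ is cocomplete and $E$ is distributive and accessible, and that there is an essentially unique distributive choice of $E'$. This is theorem(\ref{thm:lift}) below.

The proof in \cite{BCW}, which goes back to the preprints \cite{BCW09} and \cite{BCW11}, is the only one we know of. It turns $E$ into a monad on $V$-graphs, and from this induces a monad on $V^{E_1}$-graphs. Several transfinite inductions, through the stages of the construction of a coequaliser of algebras, show that the new monad lies over $\Set$ and is path-like, distributive and accessible. Weber's characterisation of the monads that come from multitensors \cite{Weber} then yields $E'$. Uniqueness comes from the structure-semantics theorem and the local full faithfulness of the passage from multitensors to monads.

We shall instead write $E'$ down. Its nullary part is $E_0$, its unary part is the identity, and each higher part is a finite colimit of expressions in $E$ and the parts of lower arity. This is formula (\ref{eq:coeq}). Each variable occurs once in each of these expressions, so distributivity and accessibility are immediate. The same formula describes the homs of the free $E$-category on a string of $E_1$-algebras, and the rest of the theorem follows from freeness by arguments of Yoneda type.

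Apart from elementary category theory, the proof quotes only the classical fact that $V^{E_1}$ has colimits \cite{Kelly}. The proof of that fact is transfinite, but we need just its statement, whereas \cite{BCW} must examine the construction. In fact $E'$ exists as soon as $V^{E_1}$ has finite colimits and $E$ preserves the initial object in each variable.

Several ingredients have earlier sources. That $E'$ is a hom of a free $E$-category is noted in \cite{BCW} after the proof of the theorem, and the device of recovering a multitensor by evaluating on strings is from \cite{BW,Weber}. In arity two our formula is the coequaliser that Linton \cite{Linton} proposed for tensoring algebras of a monoidal monad; see \cite{Seal,AHL}. Its evident $n$-ary version is shown in \cite{BCW11} to compute $E'$ when $E$ preserves the coequalisers concerned, which we do not assume. Our induction is in the style of the latching objects of Reedy theory, which Bacard \cite{Bacard} has adapted to lax diagrams.

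The main application of the lifting theorem in \cite{BCW} concerns
\begin{question}\label{q:iterate}
Are weak $(n{+}1)$-categories with strict units the categories enriched in some functor operad on weak $n$-categories with strict units?
\end{question}
\noindent The affirmative answer is \cite{BCW} theorem(6.2), and theorem(\ref{thm:iterate}) below. Here we keep the strategy of \cite{BCW}, which is to show that passing to the operad that acts on homs is a left adjoint, and we keep their treatment of contractions. The longest step of their proof is a calculation with the fibres of tree morphisms, showing that the unit of this adjunction is a map of operads. We replace it by lemma(\ref{lem:projections}), which makes no mention of trees.

Section(\ref{sec:review}) fixes notation for multitensors and records three identities about their nullary parts. The lifting theorem is proved in section(\ref{sec:lifting}). Section(\ref{sec:su}) recalls the definition of weak $n$-category with strict units, and section(\ref{sec:iterate}) answers question(\ref{q:iterate}).

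\emph{Notation and terminology}. A \emph{word} is a finite, possibly empty, sequence $X=(X_1,\dots,X_n)$, and for $0\leq a\leq b\leq n$ we put $X[a,b]=(X_{a+1},\dots,X_b)$. A \emph{cut} of $X$ is a sequence $(X^1,\dots,X^k)$ of words, called its \emph{blocks}, whose concatenation is $X$. Equivalently it is a sequence $0=a_0\leq\dots\leq a_k=n$, with $X^i=X[a_{i-1},a_i]$. A cut is \emph{positive} if no block is empty, and \emph{proper} if in addition $k\geq 2$. The empty word has one positive cut, with $k=0$. We write $\ca GV$ for the category of $V$-graphs, a $V$-graph $C$ being a set of objects together with a hom $C(x,y)\in V$ for each pair of them. We usually omit the indices on components of natural transformations and on hom maps. Numbered references to \cite{BCW} are to the arXiv version.

\section{Review of multitensors}\label{sec:review}

A \emph{multitensor} on $V$ consists of functors $E_n:V^n\to V$ for $n\geq 0$, whose values we write as $E(X)$ or $\opE\limits_i X_i$, and natural maps
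\[ u:Y\to E_1Y, \qquad\qquad \sigma:\opE\limits_i E(X^i)\to E(X) \]
for each object $Y$ and each cut $(X^i)$ of a word $X$, such that
\[ \sigma u=1,\qquad \sigma E(u)=1,\qquad \sigma\sigma=\sigma E(\sigma). \]
It is a \emph{functor operad} if $E_1$ and $u$ are identities. It is \emph{distributive} if each $E_n$ preserves coproducts in each variable, and \emph{$\lambda$-accessible} if each $E_n$ preserves $\lambda$-filtered colimits in each variable (equivalently, in all variables jointly). A \emph{morphism} $\phi:E\to F$ of multitensors on $V$ consists of natural transformations $\phi_n:E_n\to F_n$ with $\phi u=u$ and $\phi\sigma=\sigma\phi E(\phi)$.

For a sequence $x=(x_0,\dots,x_n)$ of objects of a $V$-graph $C$, let $Cx$ be the word $(C(x_0,x_1),\dots,C(x_{n-1},x_n))$. An \emph{$E$-category} is a $V$-graph $C$ with composition maps $\kappa_x:E(Cx)\to C(x_0,x_n)$ such that
\[ \kappa u=1,\qquad \kappa\sigma=\kappa E(\kappa), \]
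the second equation holding for every cut of every $Cx$. An \emph{$E$-functor} is a morphism $f$ of $V$-graphs with $f\kappa=\kappa E(f)$. These form a category $\Enrich E$.

From now on $W=V^{E_1}$, and its objects are simply called \emph{algebras}. Apply the axioms above to cuts with one block. They say that each $E(X)$ is an algebra under $\sigma$, and that each hom of an $E$-category is an algebra under $\kappa$. They also say that the maps $\sigma$, $\kappa$ and $E(f_1,\dots,f_n)$, and the hom maps of $E$-functors, are algebra maps. In particular $\Enrich E$ lies over $\ca GW$.

We need a way to delete copies of $E_0$ from a tensor product. A \emph{marked word} is a word $Z$ with some entries marked, all the marked entries being equal to $E_0$. Let $Z^-$ be the word of unmarked entries. Define
\[ \delta=\sigma E(v):E(Z)\longrightarrow E(Z^-), \]
where $v_i=u:Z_i\to E_1Z_i$ at unmarked entries and $v_i=1:E_0\to E(\,)$ at marked ones. The map $\delta$ is natural in the unmarked entries, and is the identity if nothing is marked.

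\begin{lemma}\label{lem:delta}
Let $E$ be a multitensor.
\begin{enumerate}
\item For any cut $(Z^i)$ of a marked word, $\delta\sigma=\sigma E(\delta)$ on $\opE\limits_i E(Z^i)$.
\item For any cut $(X^i)$ of a word, $\sigma\delta=\sigma$ on $\opE\limits_i E(X^i)$, where the entry $E(X^i)$ is marked when $X^i$ is empty.
\item Let $x$ be a sequence of objects of an $E$-category $C$, and obtain $Z$ from $Cx$ by replacing some entries having $x_{i-1}=x_i$ by marked copies of $E_0$. Then $\kappa\delta=\kappa E(e)$ on $E(Z)$, where $e_i$ is the nullary composition $E_0\to C(x_i,x_i)$ at marked entries and the identity elsewhere.
\end{enumerate}
\end{lemma}
\begin{proof}
In turn, by naturality and the axioms,
\begin{gather*}
\sigma E(v)\sigma=\sigma\sigma E(E(v))=\sigma E(\sigma E(v)),\\
\sigma\sigma E(v)=\sigma E(\sigma v)=\sigma,\qquad\qquad
\kappa\sigma E(v)=\kappa E(\kappa v)=\kappa E(e).\qedhere
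\end{gather*}
\end{proof}

\section{Lifting theorem}\label{sec:lifting}

\subsection{Overview}
Picture a word of algebras as a string
\[ 0\xrightarrow{X_1}1\xrightarrow{X_2}\cdots\xrightarrow{X_n}n \]
and ask for the $E$-category that it generates. Nothing runs backwards. So, identities aside, a composite from $a$ to $b$ is either unary or is formed from homs over strictly shorter intervals. Working in $W$ takes care of the unary composites, and so the homs can be constructed one after another in order of length. The identities can be added afterwards using $\delta$. We do this in section(\ref{ssec:free}), and deduce the theorem in section(\ref{ssec:proof}).

Until theorem(\ref{thm:lift}) we assume only that
\begin{quote}
\emph{$W$ has finite colimits, and $V$ has an initial object $\emptyset$ which each $E_n$ preserves in each variable.}
\end{quote}
In particular $\emptyset$ is the initial algebra.

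\subsection{The free $E$-category on a word of algebras}\label{ssec:free}
By induction on $n$ we define functors $E'_n:W^n\to W$, together with natural algebra maps
\[ c:\opE\limits_i E'(X^i)\longrightarrow E'(X) \]
for the positive cuts $(X^i)$ of words $X$ of length $n$. For a cut with one block, $c$ is always the algebra structure of $E'(X)$. For $n=0$ put $E'_0=E_0$ and $c=1$. For $n=1$ put $E'_1=1_W$. For $n\geq 2$ define $E'(X)$, and the maps $c$ for proper cuts, by the coequaliser
\begin{equation}\label{eq:coeq}
\coprod_{(X^{ij})}\ \opE\limits_i\opE\limits_j E'(X^{ij})
\ \overset{\sigma}{\underset{E(c)}{\rightrightarrows}}\
\coprod_{(X^i)}\ \opE\limits_i E'(X^i)
\ \xrightarrow{\ c\ }\ E'(X)
\end{equation}
in $W$. The middle coproduct is over the proper cuts $(X^i)$ of $X$. The left one is over the proper cuts $(X^i)$ together with a positive cut $(X^{ij})_j$ of each block. The map $\sigma$ lands in the summand for the cut made of all the $X^{ij}$, and $E(c)$ in the summand for $(X^i)$. Both coproducts are finite, and they involve $E'$ only on words shorter than $X$.

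For every positive cut $(X^i)$ and positive cuts $(X^{ij})_j$ of its blocks we now have
\begin{equation}\label{eq:c}
c\sigma=cE(c).
\end{equation}
With two or more blocks $X^i$ this is imposed by (\ref{eq:coeq}). With one block it says that $c$ is an algebra map, and with none both sides are identities.

\begin{lemma}\label{lem:colimits}
Let $J$ be a small category. If $V$ has colimits of shape $J$ and each $E_n$ preserves them in each variable, then the same is true of $W$ and the $E'_n$.
\end{lemma}
\begin{proof}
Since $E_1$ preserves these colimits, $W\to V$ creates them. Hence $E_n$, viewed as a functor $W^n\to W$, preserves them in each variable. A given variable occurs exactly once in each summand of (\ref{eq:coeq}), so by induction each summand preserves them in that variable. Then so does $E'_n$, as colimits commute with colimits.
\end{proof}

For a word $X$ of $n$ algebras, let $LX$ be the $W$-graph with objects $0,\dots,n$ and
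\[ LX(a,b)=E'(X[a,b])\ \tn{ if } a\leq b,\qquad\qquad LX(a,b)=\emptyset\ \tn{ if } a>b. \]
If a sequence of objects decreases at some step, then every iterated tensor product of its homs is initial. Composition along such a sequence is therefore determined, and all equations involving it hold, so we shall ignore these sequences. Given $a_0\leq\dots\leq a_k$, mark the homs $LX(a_{i-1},a_i)=E_0$ for which $a_{i-1}=a_i$. The other steps give a positive cut of $X[a_0,a_k]$, and we define $\kappa=c\delta$.

\begin{lemma}\label{lem:free}
These maps make $LX$ an $E$-category. For any $E$-category $C$, objects $x_0,\dots,x_n$ of $C$ and algebra maps $f_i:X_i\to C(x_{i-1},x_i)$, there is a unique $E$-functor $f:LX\to C$ with object map $i\mapsto x_i$ and with $f_{i-1,i}=f_i$.
\end{lemma}
\begin{proof}
The unary compositions of $LX$ are the algebra structures of its homs, so the unit axiom holds. Associativity is the calculation
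\[ c\delta\sigma=c\sigma E(\delta)=c\sigma\delta E(\delta)=cE(c)\delta E(\delta)=c\delta E(c\delta). \]
The steps use, in order, parts (1) and (2) of lemma(\ref{lem:delta}), equation (\ref{eq:c}), and the naturality of $\delta$ together with $c=1$ on $E_0$.

We define the hom maps $f_{a,b}$ by induction on $b-a$, and at each step there is only one choice. The map $f_{a,a}$ must be the nullary composition $E_0\to C(x_a,x_a)$, and $f_{a-1,a}$ is given. For $b-a\geq 2$, $f_{a,b}$ must be an algebra map satisfying
\begin{equation}\label{eq:f}
f_{a,b}\,c=\kappa E(f)
\end{equation}
for each proper cut of $X[a,b]$. Equation (\ref{eq:f}) then holds for all positive cuts: for one block it says that $f_{a,b}$ is an algebra map, and for none it is the definition of $f_{a,a}$. Now the maps $\kappa E(f)$ coequalise the pair in (\ref{eq:coeq}), because by (\ref{eq:f}) for shorter intervals
\[ \kappa E(f)\sigma=\kappa\sigma E(E(f))=\kappa E(\kappa E(f))=\kappa E(f)E(c). \]
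So there is exactly one such $f_{a,b}$.

Finally consider any weakly increasing sequence. Write $\bar f$ for $f$ at the unmarked entries and the identity at the marked ones. By (\ref{eq:f}), the naturality of $\delta$ and part (3) of lemma(\ref{lem:delta}),
\[ fc\delta=\kappa E(f)\delta=\kappa\delta E(\bar f)=\kappa E(e\bar f)=\kappa E(f). \]
Thus $f$ is an $E$-functor.
\end{proof}

Two kinds of $E$-functor are visible from the construction. A morphism $g:X\to Y$ of $W^n$ gives $Lg:LX\to LY$, with hom maps $E'(g[a,b])$. There are also the \emph{shifts} $L(X[a,b])\to LX$, which send $i$ to $a+i$ and are identities on homs.

\subsection{The theorem and its proof}\label{ssec:proof}

\begin{proposition}\label{prop:existence}
The functors $E'_n$ underlie a functor operad $(E',\sigma')$ on $W$ with $\Enrich{E'}\iso\Enrich E$ over $\ca GW$.
\end{proposition}
\begin{proof}
Let $x=(x_0,\dots,x_n)$ be a sequence of objects of an $E$-category $C$. Applying lemma(\ref{lem:free}) to identity maps gives an $E$-functor $\varepsilon_x:L(Cx)\to C$. Denote its hom map from $0$ to $n$ by
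\[ \kappa'_x:E'(Cx)\longrightarrow C(x_0,x_n). \]
The uniqueness in lemma(\ref{lem:free}) has three consequences.
\begin{enumerate}
\item[(a)] The hom map of $\varepsilon_x$ from $a$ to $b$, for $a\leq b$, is $\kappa'_{(x_a,\dots,x_b)}$. For $\varepsilon_x$ restricts along the shift to $\varepsilon_{(x_a,\dots,x_b)}$.
\item[(b)] Every $E$-functor $f$ satisfies $f\kappa'=\kappa'E'(f)$. For $f\varepsilon_x=\varepsilon_{fx}\,Lg$, where $g$ is the word of hom maps of $f$ along $x$.
\item[(c)] In $LX$ one has $\kappa'_{(0,1,\dots,n)}=1$. For $\varepsilon_{(0,1,\dots,n)}$ is the identity.
\end{enumerate}

Define $\sigma'$, at the cut $0=a_0\leq\dots\leq a_k=n$ of $X$, to be the map $\kappa'_{(a_0,\dots,a_k)}$ of $LX$. By (b) for the functors $Lg$, it is natural. By (b) for the shifts, $\kappa'=\sigma'$ along every weakly increasing sequence in $LX$. Now (a), and (b) for $\varepsilon_x$, give
\begin{equation}\label{eq:assoc}
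\kappa'\sigma'=\kappa'E'(\kappa')
\end{equation}
in any $E$-category. In $LX$ this is the associativity axiom for $\sigma'$. The unit axioms are (c) and the fact that the unary $\kappa'$ are identities. So $E'$ is a functor operad, and by (\ref{eq:assoc}) and (b) the assignment $(C,\kappa)\mapsto(C,\kappa')$ is a functor $\Enrich E\to\Enrich{E'}$ over $\ca GW$.

To invert it, let $q:E(X)\to E'(X)$ be the composition of $LX$ along $(0,1,\dots,n)$. This is natural in $X\in W^n$, and for $n=1$ it is the algebra structure. Since $\varepsilon_x$ is an $E$-functor,
\begin{equation}\label{eq:q}
\kappa=\kappa'q
\end{equation}
in any $E$-category. Given an $E'$-category $(D,\nu)$ we therefore put $\kappa^D=\nu q$. Fix a sequence $x$ of objects of $D$, and write $\kappa$ for the composition of $L(Dx)$. The maps $\nu:L(Dx)(a,b)\to D(x_a,x_b)$ satisfy
\begin{equation}\label{eq:nu}
\nu\kappa=\nu\sigma'q=\nu E'(\nu)q=\nu qE(\nu)=\kappa^DE(\nu).
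\end{equation}
Associativity in $L(Dx)$ gives $q\sigma=\kappa E(q)$, and so
\[ \kappa^D\sigma=\nu\kappa E(q)=\kappa^DE(\nu q)=\kappa^DE(\kappa^D). \]
The unary $\kappa^D$ are the given algebra structures. Hence $(D,\kappa^D)$ is an $E$-category on the same $W$-graph, and $E'$-functors preserve this structure because $q$ is natural. By (\ref{eq:nu}) the maps $\nu$ form an $E$-functor $L(Dx)\to D$. It is the identity on the homs from $i-1$ to $i$, so it is $\varepsilon_x$, and thus $(\kappa^D)'=\nu$. Together with (\ref{eq:q}) this shows that the two constructions are mutually inverse.
\end{proof}

If $H$ is an automorphism of the category $W$ and $F$ is a functor operad on $W$, we write $F^H$ for $F$ transported along $H$, so that $F^H(HX_1,\dots,HX_n)=HF(X)$.

\begin{lemma}\label{lem:unique}
Let $F$ and $G$ be functor operads on $W$ which preserve $\emptyset$ in each variable, and let $\Psi:\Enrich F\to\Enrich G$ be an isomorphism over $\ca GV$.
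\begin{enumerate}
\item If $\Psi$ is over $\ca GW$, then $G\iso F$.
\item In general $G\iso F^H$ for an automorphism $H$ of $W$ over $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a word $X$ of $n$ algebras, let $L_FX$ be the $F$-category with objects $0,\dots,n$, homs $F(X[a,b])$ for $a\leq b$ and $\emptyset$ otherwise, and composition given by $\sigma^F$. It is functorial in $X$. By the associativity axiom, the composition maps of any $F$-category $C$ form $F$-functors $\varepsilon_x:L_F(Cx)\to C$.

(1): Let $\phi:G(X)\to F(X)$ be the composition of $\Psi L_FX$ along $(0,1,\dots,n)$, which is natural in $X$. Since $\Psi\varepsilon_x$ is a $G$-functor, $\kappa^{\Psi C}=\kappa^C\phi$ for all $C$. So the axioms for the $G$-category $\Psi L_FX$ give $\phi_1=1$ and $\phi\sigma^G=\sigma^F\phi G(\phi)$, and $\phi$ is a morphism of functor operads. In the same way $\Psi^{-1}$ gives $\psi:F\to G$, and then $\kappa^C=\kappa^C\phi\psi$ for all $C$. In $L_FX$ composition along $(0,1,\dots,n)$ is the identity, so $\phi\psi=1$. By symmetry $\psi\phi=1$.

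(2): For an algebra $Y$ put $HY=(\Psi L_F(Y))(0,1)$. This defines a functor $H:W\to W$ over $V$. For objects $x,y$ of an $F$-category $C$, the $G$-functor $\Psi\varepsilon_{(x,y)}$ provides an algebra map $H(C(x,y))\to(\Psi C)(x,y)$ whose underlying map in $V$ is an identity. So these algebras are equal, that is, $\Psi$ lies over $\ca GH$. Likewise $\Psi^{-1}$ lies over some $\ca GK$. Every algebra occurs as a hom of an $F$-category and of a $G$-category, so $K=H^{-1}$. Thus $\Psi$ induces an isomorphism $\Enrich{F^H}\iso\Enrich G$ over $\ca GW$, and (1) applies.
\end{proof}

\begin{theorem}[Multitensor lifting theorem \cite{BCW}]\label{thm:lift}
Suppose that $V$ is cocomplete, $\lambda$ is a regular cardinal, and the multitensor $E$ on $V$ is distributive and $\lambda$-accessible. Then $V^{E_1}$ carries a functor operad $E'$ such that
\begin{enumerate}
\item $E'$ is distributive, and
\item $\Enrich{E'}\iso\Enrich E$ over $\ca GV$.
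\end{enumerate}
It is $\lambda$-accessible, and these conditions determine the lax monoidal category $(V^{E_1},E')$ up to isomorphism over $V$. The isomorphism in \tn{(2)} can be taken over $\ca G(V^{E_1})$, and with this requirement $E'$ is determined up to isomorphism of functor operads on $V^{E_1}$.
\end{theorem}
\begin{proof}
A monad on a cocomplete category which preserves $\lambda$-filtered colimits has a cocomplete category of algebras \cite{Kelly}. So $W$ has finite colimits, and by distributivity our standing assumptions hold. Proposition(\ref{prop:existence}) gives $E'$ and the isomorphism. Lemma(\ref{lem:colimits}), with $J$ discrete and with $J$ $\lambda$-filtered, shows that $E'$ is distributive and $\lambda$-accessible. The two uniqueness statements are lemma(\ref{lem:unique}).
\end{proof}

\begin{remark}
The statement in \cite{BCW} uses isomorphisms over $\ca GV$, while the uniqueness argument there uses isomorphisms over $\ca G(V^{E_1})$, which is why we have treated both. In the first case the automorphism $H$ is really needed. Let $M=\mathbb Z/2\times\mathbb Z/2$ act on $S=\mathbb Z/2$ through the first factor, and take $V=\Set$, $E_0=S$, $E_1=M\times(-)$ and $E_n=\emptyset$ for $n\geq 2$. If $H$ is induced by exchanging the factors of $M$, then $E'$ and $(E')^H$ both satisfy (1) and (2). Their nullary parts $S$ and $HS$ are not isomorphic as $M$-sets.
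\end{remark}

\section{Review of weak $n$-categories with strict units}\label{sec:su}

\subsection{Higher operads and multitensors}
Let $\ca T_{\leq n}$ be the strict $n$-category monad on the category $\ca G^n(\Set)$ of $n$-globular sets. A \emph{$\ca T_{\leq n}$-operad} \cite{Batanin,Leinster} is a monad $A$ with a cartesian monad morphism to $\ca T_{\leq n}$, and morphisms of operads are monad morphisms over $\ca T_{\leq n}$.

The $k$-cells of $\ca T_{\leq n}1$ are the \emph{$k$-stage trees}. There is one $0$-stage tree $U_0$, and a $(k{+}1)$-stage tree is a word $p=(p_1,\dots,p_m)$ of $k$-stage trees, its \emph{branches}. The source and target of $p$ are both its truncation $\tr p$, which is $U_0$ if $k=0$ and $(\tr p_1,\dots,\tr p_m)$ otherwise. The fibre of $A1\to\ca T_{\leq n}1$ over $p$ is the set $A_p$ of \emph{operations of arity $p$}.

A monad $(A,\eta,\mu)$ on a category with finite products gives a multitensor $A^\times$ with $A^\times(X)=\prod_iAX_i$. Its unit is $\eta$, and the component of its substitution at the $j$-th entry of the $i$-th block is $\mu A(\tn{pr}_j)\tn{pr}_i$.

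We use the following dictionary of Batanin and Weber (\cite{BW} corollary(7.10); see also \cite{Weber}). The category of $\ca T_{\leq n+1}$-operads $B$ with $B_{U_0}$ a singleton is equivalent to the category of multitensors $E$ on $\ca G^n(\Set)$ equipped with a cartesian morphism to $\ca T_{\leq n}^\times$, and
\begin{equation}\label{eq:dictionary}
\ca G^{n+1}(\Set)^B\iso\Enrich E
\end{equation}
over $\ca G^{n+1}(\Set)$. A $k$-cell of $E(X_1,\dots,X_m)$ consists of $k$-stage trees $p_1,\dots,p_m$, an operation in $B_{(p_1,\dots,p_m)}$, and for each $i$ a pasting diagram of shape $p_i$ in $X_i$. The maps $u$ and $\sigma$ are given by the identity operations and the substitution of $B$. Pasting shapes are finite connected globular sets, so $E$ is distributive and $\aleph_0$-accessible.

\subsection{Reduced operads and unital contractions}
The following definitions are those of \cite{BCW} section(5), in the explicit form in which they are used in section(6) of that paper.

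The \emph{linear} trees are $U_0$, the empty words $(\,)$, and the trees $(p)$ with $p$ linear. An operad $A$ is \emph{reduced} if $A_p$ is a singleton whenever $p$ is linear.

An \emph{inclusion} $f:(q_1,\dots,q_l)\to(p_1,\dots,p_m)$ of $(k{+}1)$-stage trees consists of a strictly increasing map $\alpha:\{1,\dots,l\}\to\{1,\dots,m\}$ and inclusions $f_j:q_j\to p_{\alpha j}$. The only inclusion of $0$-stage trees is the identity. In particular there are branch inclusions $\iota_i:(p_i)\to p$, and $f\circ\iota_j=\iota_{\alpha j}\circ(f_j)$. An inclusion $f:q\to p$ exhibits $q$ as the result of substituting linear trees, its fibres, into the leaves of $p$. When $A$ is reduced, substituting the unique operations of these arities gives a \emph{restriction} map $f^*:A_p\to A_q$. By the operad axioms, restriction is functorial and compatible with sources and targets.

\begin{definition}[\cite{BCW}]
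A \emph{unital contraction} on a reduced $\ca T_{\leq n}$-operad $A$ assigns an operation $\gamma_p(a,b)\in A_p$ with source $a$ and target $b$ to each $k$-stage tree $p$, for $1\leq k\leq n$, and each parallel pair $a,b\in A_{\tr p}$. When $k=n$ this must be the only such operation, and for every inclusion $f:q\to p$ one must have
\begin{equation}\label{eq:unital}
f^*\gamma_p(a,b)=\gamma_q\big((\tr f)^*a,(\tr f)^*b\big).
\end{equation}
\end{definition}
\noindent In \cite{BCW} the linear trees are left out. This makes no difference, since for them there is nothing to choose or to check.

Reduced $\ca T_{\leq n}$-operads with a unital contraction, and the operad morphisms that preserve $\gamma$, form the category of models of a finite limit theory. It therefore has an initial object $\Ksu n$. By definition, the algebras of $\Ksu n$ are the \emph{weak $n$-categories with strict units}.

\section{Strict units and iterated enrichment}\label{sec:iterate}

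If $B$ corresponds to $E$ in the dictionary above, write $hB$ for the $\ca T_{\leq n}$-operad $E_1$. As in \cite{BCW}, the point to be proved is
\begin{lemma}\label{lem:key}
For every $n\geq 0$, the operads $h\Ksu{n+1}$ and $\Ksu n$ are isomorphic.
\end{lemma}
\noindent Granting this, apply theorem(\ref{thm:lift}) to the multitensor of $\Ksu{n+1}$ and use (\ref{eq:dictionary}) to obtain
\begin{theorem}[\cite{BCW}]\label{thm:iterate}
For every $n\geq 0$, the category of weak $n$-categories with strict units carries a distributive functor operad $\ca L_{\leq n}$ such that
\[ \Enrich{\ca L_{\leq n}}\iso\ca G^{n+1}(\Set)^{\Ksu{n+1}} \]
over $\ca G^{n+1}(\Set)$.
\end{theorem}

It is well known that a tensor product whose unit is terminal comes with projections. The same is true of a multitensor $E$ with $E_0$ terminal. Writing $!$ for the unique maps into $E_0$, define
\[ \pi_i=\delta E(!,\dots,1_{X_i},\dots,!):E(X_1,\dots,X_m)\longrightarrow E_1X_i, \]
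where all entries but the $i$-th are marked.

\begin{lemma}\label{lem:projections}
Let $V$ have finite products, let $A$ be a monad on $V$, and let $E$ be a multitensor on $V$ with $E_0$ terminal. Then each monad morphism $\theta:E_1\to A$ is the unary part of a unique multitensor morphism $\phi:E\to A^\times$, namely $\phi=(\theta\pi_i)_i$.
\end{lemma}
\begin{proof}
A morphism $\phi:E\to A^\times$ commutes with $u$, $\sigma$ and $!$, and hence with the $\pi_i$. For $A^\times$ these are the product projections. So $\tn{pr}_i\phi=\phi_1\pi_i$, which proves uniqueness.

Since $\theta$ induces a morphism $E_1^\times\to A^\times$, for existence it is enough that $(\pi_i)_i:E\to E_1^\times$ be a morphism. Its unary part is the identity. Given a cut $(X^i)$ of $X$, write $\pi_{ij}$ for the projection of $E(X)$ at the $j$-th entry of the $i$-th block. Then
\[ \pi_{ij}\sigma=\sigma E(!,\dots,\pi_j,\dots,!)=\sigma\delta E(!,\dots,\pi_j,\dots,!)=\sigma E_1(\pi_j)\pi_i, \]
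with $\pi_j$ in the $i$-th place. The first step is the naturality of $\sigma$ and part (1) of lemma(\ref{lem:delta}), the second is part (2), and the third is the naturality of $\delta$. This equation is the compatibility with substitution.
\end{proof}

\begin{proof}[Proof of lemma(\ref{lem:key})]
For a $\ca T_{\leq n}$-operad $A$, let $rA$ be the $\ca T_{\leq n+1}$-operad whose multitensor is $A^\times$. Then $hrA=A$ and
\[ (hB)_p=B_{(p)},\qquad\qquad (rA)_{(p_1,\dots,p_m)}=\prod_iA_{p_i}, \]
so $h$ and $r$ preserve reducedness.

Let $A$ and $B$ be reduced, and let $E$ be the multitensor of $B$. The $k$-cells of $E_0$ are the operations of $B$ whose arity is the $(k{+}1)$-stage tree $(\,)$. So $E_0$ is terminal and lemma(\ref{lem:projections}) applies. Its uniqueness clause, for the monad $\ca T_{\leq n}$, shows that $\phi$ is over $\ca T_{\leq n}^\times$ exactly when $\theta$ is over $\ca T_{\leq n}$. Thus operad morphisms $\phi:B\to rA$ correspond bijectively to operad morphisms $\theta:hB\to A$.

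Given an operation of $B$, viewed as a cell of $E(1,\dots,1)$, the map $\pi_i$ substitutes identity operations into its $i$-th branch and operations of arity $(\,)$ into the other branches. This is restriction along $\iota_i$. Hence the correspondence is
\begin{equation}\label{eq:transpose}
\phi(b)_i=\theta(\iota_i^*b),
\end{equation}
and in $rA$ the maps $\iota_i^*$ are the product projections. Substitution in $hB$ is substitution in $B$, so restriction along $f$ in $hB$ is restriction along $(f)$ in $B$. From $f\circ\iota_j=\iota_{\alpha j}\circ(f_j)$ it follows that restriction in $rA$ is given by
\begin{equation}\label{eq:restrict}
(f^*a)_j=f_j^*a_{\alpha j}.
\end{equation}

Now suppose that $A$ and $B$ have unital contractions. Following \cite{BCW}, we give $hB$ and $rA$ the contractions
\[ \gamma_p(a,b)=\gamma_{(p)}(a,b)\qquad\tn{and}\qquad \gamma_{(p_1,\dots,p_m)}(a,b)=\big(\gamma_{p_i}(a_i,b_i)\big)_i \]
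respectively. The second formula is for trees with at least two stages; for $1$-stage trees $p$ the set $(rA)_p$ is a singleton. Uniqueness in the top dimension is inherited in both cases. So is (\ref{eq:unital}), directly for $hB$ and by (\ref{eq:restrict}) for $rA$.

If $\phi$ preserves contractions then so does $\theta$, which is its restriction to trees with one branch. Conversely if $\theta$ preserves them, then by (\ref{eq:transpose}) and (\ref{eq:unital})
\[ \phi(\gamma_p(a,b))_i=\theta\gamma_{(p_i)}(\iota_i^*a,\iota_i^*b)=\gamma_{p_i}(\theta\iota_i^*a,\theta\iota_i^*b)=\gamma_p(\phi a,\phi b)_i \]
for every $p$ with at least two stages, and so $\phi$ preserves them too.

Taking $B=\Ksu{n+1}$, there is exactly one contraction-preserving morphism $B\to rA$, and hence exactly one $hB\to A$. As $A$ was arbitrary, $h\Ksu{n+1}$ is initial, and so is isomorphic to $\Ksu n$.
\end{proof}

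\end{document}
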